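\documentclass[a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\epsilon{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\ua{\underline{a}}
\def\HDim{\operatorname{HD}}
\def\LL{\mathbf{L}}
\def\MM{\mathbf{M}}
\def\Sp{\mathbf{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Approximating the Lagrange and Markov spectra by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof, with smaller exponents, of the theorem of Delecroix, Matheus and Moreira that the Lagrange and Markov spectra can be approximated in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lagrange spectrum} $\LL$ consists of the finite values taken by
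\[
\limsup_{p,q\to\infty}\frac{1}{|q(q\alpha-p)|}
\]
as $\alpha$ runs over the positive irrational numbers. Following Perron~\cite{Per21}, we work with its description by continued fractions. For a sequence $\ua=(a_i)_{i\in\ZZ}$ of positive integers, put
\[
\xi_i=[0;a_{i-1},a_{i-2},\ldots],\qquad
\eta_i=[0;a_{i+1},a_{i+2},\ldots],\qquad
\lambda_i(\ua)=\xi_i+a_i+\eta_i .
\]
Then $\LL$ is the set of finite values of $\limsup_{i\to+\infty}\lambda_i(\ua)$, and the \emph{Markov spectrum} $\MM$ is the set of finite values of $\sup_{i\in\ZZ}\lambda_i(\ua)$. We write $\LL_K$ and $\MM_K$ for the values coming from $\Sigma_K=\{1,\ldots,K\}^\ZZ$.

Both spectra are closed, and $\LL\subset\MM$; see~\cite[Chapter 3]{CF}. They are discrete below $3$ and contain the half-line starting at $4.5278\ldots$. Much of what is known in between was found with a computer, such as the gaps of~\cite{JMM,EMM} and the intervals of~\cite{Ya}.

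Call two sets of real numbers \emph{$\epsilon$-close} if each point of either set is at distance less than $\epsilon$ from some point of the other. Delecroix, Matheus and Moreira~\cite[Theorem 1]{DMM} proved that finite sets $(1/Q)$-close to $\LL\cap[0,R]$ and $\MM\cap[0,R]$ can be computed in time $O(Q^{3d_R})$ with $0<d_R<1$. Their $d_R$ is less than $0.532$, $0.706$ and $0.789$ when $R$ is at most $\sqrt{13}$, $2\sqrt5$ and $\sqrt{21}$ respectively. We know of no other proof of this result. The later algorithm of~\cite[Section 7]{EMM} covers $\MM$ by short intervals, but does not certify that each of them meets $\MM$.

The purpose of this note is to give a simpler proof of a stronger statement.

\begin{theorem}\label{thm:main}
For each $R>0$ there is an algorithm which, on input an integer $Q\geq2$, returns two finite sets of rationals that are $(1/Q)$-close to $\LL\cap[0,R]$ and to $\MM\cap[0,R]$ respectively. It runs in time
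\begin{itemize}
\item $O(Q^{3/2})$ if $R\leq\sqrt{13}$,
\item $O(Q^2\log Q)$ for every $R$.
\end{itemize}
\end{theorem}

Thus the theorem of~\cite{DMM} holds with $d_R=0.5$ for $R\leq\sqrt{13}$ and with $d_R=0.7$ for all $R$.

\begin{remark}
Memory accesses and arithmetic operations on integers of $O(\log Q)$ bits count as one step. Counting bit operations adds a power of $\log Q$ and does not affect these two values of $d_R$. As in~\cite{DMM}, the algorithm and the implied constants depend on $R$. We take $\lfloor NR\rfloor$ to be available for integers $N$, as it is for algebraic $R$. Some access to $R$ is implicit in any version of the theorem, since for $R\in\LL$ the largest output approximates $R$.
\end{remark}

We keep the general plan of~\cite{DMM}, which is to model $\Sigma_K$ by the paths of a finite weighted graph and to compute the spectra of that graph. In~\cite{DMM} the graph has two kinds of edges and is assembled from a tree of cylinders of variable length and its suffix links. Its size is estimated through bounded distortion and rigorous numerical values of Hausdorff dimensions. Its spectra are found with the $O(m^{3/2})$ algorithms of~\cite{HKMST,BFGT} for maintaining strongly connected components under $m$ edge insertions. We need none of these ingredients.

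Instead, we round the maps $x\mapsto1/(a+x)$ to a uniform grid of mesh about $1/Q$. The graph is then given by one formula, and it visibly has $O(Q^2)$ edges. Since the whole graph is known in advance, a bisection on the weights finds its spectra in nearly linear time. As $2<3\cdot0.706$, the trivial edge count is then enough for $R>\sqrt{13}$. For $R\leq\sqrt{13}$ it suffices to count binary words. Besides the basic theory of continued fractions, the proof quotes only two textbook facts: strongly connected components can be found in linear time~\cite{Ta72}, and $\LL$ and $\MM$ are closed. The latter is used only at the endpoint $R$.

The tools themselves have precedents. Encoding pseudo-orbits as paths in a graph built on a grid is the idea of Osipenko's symbolic image~\cite{Os}, and Lemma~\ref{lem:round} is an instance of the usual shadowing estimate. The bisection is Tarjan's method for hierarchical clustering~\cite{Ta83}. The pruning used for the Markov spectrum is standard in symbolic dynamics~\cite[Section 2.2]{LM}, and a weighted version is used by Eppstein~\cite{Ep} for bottleneck cycles. We prove everything that we take from these sources.

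Section~\ref{sec:digits} reduces the problem to a finite alphabet and Section~\ref{sec:graph} builds the graph. Section~\ref{sec:algo} shows how to compute the spectra of a weighted graph, and Section~\ref{sec:approx} compares them with $\LL$ and $\MM$. The running time is bounded in Section~\ref{sec:size}.

\section{A preliminary bound on the digits}\label{sec:digits}

From now on $R$ is fixed, and $K\geq2$ is the least integer such that
\[
R\leq r:=\sqrt{(K+1)^2+4}.
\]
In particular $K=2$ when $R\leq\sqrt{13}$. The next lemma is classical (see~\cite{BM}).

\begin{lemma}\label{lem:digits}
We have $\LL\cap[0,R)\subset\LL_K$ and $\MM\cap[0,R)\subset\MM_K$.
\end{lemma}

\begin{proof}
Let $\rho\in(0,1)$ satisfy $1/\rho-\rho=K+1$, so that $\rho+1/\rho=r$. Suppose that $\lambda_{i-1},\lambda_i,\lambda_{i+1}<r$. From $\lambda_{i-1}=1/\xi_i+\eta_{i-1}$ and $\lambda_i=\xi_i+1/\eta_{i-1}$ we get $(r-1/\xi_i)(r-\xi_i)>1$, that is, $\xi_i+1/\xi_i<r$. Hence $\xi_i>\rho$. Likewise $\xi_{i+1}>\rho$, and so $a_i=1/\xi_{i+1}-\xi_i<K+1$.

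This settles the Markov case. If $\limsup\lambda_i<R$, it gives $a_i\leq K$ for all large $i$, and replacing the earlier digits by $1$ does not change the $\limsup$.
\end{proof}

\section{A shift of finite type on a grid}\label{sec:graph}

\subsection{Rounding the inverse branches of the Gauss map}
Let $N\geq2$ be an integer and let $\Gamma=\{0,\frac1N,\frac2N,\ldots,1\}$. For $a\in A:=\{1,\ldots,K\}$ define $g_a:[0,1]\to[0,1]$ and $f_a:\Gamma\to\Gamma$ by
\[
g_a(x)=\frac1{a+x},\qquad f_a(x)=\frac{\lfloor Ng_a(x)\rfloor}{N}.
\]
For a word $b=b_1\ldots b_k$ write $g_b=g_{b_1}\circ\cdots\circ g_{b_k}$ and $f_b=f_{b_1}\circ\cdots\circ f_{b_k}$. Let $\varphi=(1+\sqrt5)/2$. The denominators $q_j$ of $[0;b_1,\ldots,b_j]$ satisfy $q_j\geq\varphi^{j-1}$, so that
\begin{equation}\label{eq:contract}
|g_b'(x)|=(q_k+xq_{k-1})^{-2}\leq\varphi^{2-2k}\qquad\text{for }x\in[0,1].
\end{equation}
Let $n$ be the least integer with $\varphi^{2n-2}\geq N$.

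\begin{lemma}\label{lem:round}
For all $b\in A^n$, $x\in\Gamma$ and $z\in[0,1]$ we have $|f_b(x)-g_b(z)|<4/N$.
\end{lemma}

\begin{proof}
In $f_{b_1}\circ\cdots\circ f_{b_n}(x)$, replace each $f$ by $g$, one at a time from left to right. The first replacement moves the value by less than $1/N$. For $k\geq1$, the $(k+1)$-th moves the argument of $g_{b_1\ldots b_k}$ by less than $1/N$, hence the value by less than $\varphi^{2-2k}/N$ by~\eqref{eq:contract}. Finally, replacing $x$ by $z$ moves it by at most $\varphi^{2-2n}\leq1/N$. Since $\sum_{k\geq1}\varphi^{2-2k}=\varphi$, the total is less than $(2+\varphi)/N$.
\end{proof}

\subsection{The graph $G_N$}
Put
\[
X=\bigcup_{b\in A^n}f_b(\Gamma).
\]
Then $f_a(X)\subset X$ for $a\in A$, because $f_a\circ f_b=f_{ab_1\ldots b_{n-1}}\circ f_{b_n}$. The graph $G_N$ has vertex set $X\times X$. For each $(x,a,y)\in X\times A\times X$ it has one edge
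\[
\bigl(x,f_a(y)\bigr)\longrightarrow\bigl(f_a(x),y\bigr),
\qquad\text{with label $a$ and weight $w=x+a+y$.}
\]

\begin{lemma}\label{lem:paths}
Every $\ua\in\Sigma_K$ is the sequence of labels of some biinfinite path in $G_N$. Every path $(e_i)_{i\in\ZZ}$ with labels $\ua$ satisfies $|w(e_i)-\lambda_i(\ua)|<8/N$ for all $i$.
\end{lemma}

\begin{proof}
The edges $e_i=(x_i,a_i,y_i)$ form a path exactly when
\begin{equation}\label{eq:path}
x_{i+1}=f_{a_i}(x_i)\quad\text{and}\quad y_{i}=f_{a_{i+1}}(y_{i+1})\qquad\text{for all }i.
\end{equation}
Given $\ua$ and $k$, any choice of $x_{-k},y_k\in X$ extends by~\eqref{eq:path} to a path $e_{-k},\ldots,e_k$. As $X$ is finite, a diagonal argument gives a biinfinite path.

Along any biinfinite path, \eqref{eq:path} gives $x_i=f_b(x_{i-n})$ with $b=a_{i-1}\ldots a_{i-n}$, while $\xi_i=g_b(\xi_{i-n})$. So $|x_i-\xi_i|<4/N$ by Lemma~\ref{lem:round}. Symmetrically, $|y_i-\eta_i|<4/N$.
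\end{proof}

\section{Lagrange and Markov spectra of weighted directed graphs}\label{sec:algo}

Let $G$ be a finite directed graph with edge weights $w$. Loops and multiple edges are allowed, and isolated vertices are always discarded. Let $\LL(G)$ and $\MM(G)$ be the sets of values of $\limsup_{i\to+\infty}w(e_i)$ and of $\sup_{i\in\ZZ}w(e_i)$ over the biinfinite paths $(e_i)$ of $G$. These are the weights of the Lagrange and Markov edges of~\cite{DMM}.

By a \emph{cycle} we mean a nonempty closed path, not necessarily simple. Its \emph{height} is its largest weight. Then $\LL(G)$ is the set of heights of cycles. Indeed, a cycle can be repeated forever. Conversely, a path with $\limsup$ equal to $t$ eventually uses only weights at most $t$, and it uses some edge of weight $t$ infinitely often.

\begin{lemma}\label{lem:split}
Fix $t$, and let $G^-$ be the union of the cycles of height at most $t$. Let $G^+$ be obtained from $G$ by contracting the edges of $G^-$ and keeping all other edges, even those that become loops. Then
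\[
\LL(G^-)=\LL(G)\cap(-\infty,t]\qquad\text{and}\qquad\LL(G^+)=\LL(G)\cap(t,+\infty).
\]
\end{lemma}

\begin{proof}
A cycle of $G$ lies in $G^-$ if and only if its height is at most $t$. This gives the first equality. Each edge of $G^-$ lies on a cycle of $G^-$, so two vertices identified in $G^+$ are joined in both directions by paths of $G^-$. Hence the cycles of $G^+$ are exactly those obtained from cycles of $G$ of height greater than $t$ by erasing the edges of $G^-$. The erased edges have weight at most $t$, so the height is unchanged.
\end{proof}

\begin{theorem}\label{thm:graph}
If $G$ has $m$ edges with weights in $\{1,\ldots,W\}$, where $W\geq2$, then $\LL(G)$ and $\MM(G)$ can be computed in time $O(W+m\log W)$.
\end{theorem}

\begin{proof}
\textbf{Lagrange spectrum.} We argue recursively on pairs $(H,I)$, where $H$ is a graph and $I$ is an interval of integers containing $\LL(H)$. The first pair is $(G,\{1,\ldots,W\})$. If $I=\{t\}$, output $t$ when $H$ has a cycle. Otherwise cut $I$ into halves $I^-$ and $I^+$, apply Lemma~\ref{lem:split} with $t=\max I^-$, and treat $(H^-,I^-)$ and $(H^+,I^+)$. By the lemma, this outputs $\LL(G)$.

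To form $H^-$ and $H^+$, compute the strongly connected components of the subgraph of edges of weight at most $t$. The edges of $H^-$ are the edges of this subgraph with both ends in the same component, and the vertices of $H^+$ are the components. The same computation detects a cycle. So a call on a graph with $m'$ edges costs $O(1+m')$, apart from its subcalls. Each edge of $H$ goes to exactly one of $H^-$ and $H^+$, so the graphs at a given depth have at most $m$ edges in total. There are $O(\log W)$ depths and fewer than $2W$ calls.

\textbf{Markov spectrum.} Start from $G$, and for $t=W,W-1,\ldots,1$ do the following.
\begin{enumerate}
\item While some vertex has no incoming edge or no outgoing edge, delete it together with its edges.
\item If edges of weight $t$ remain, output $t$ and delete them.
\end{enumerate}
After step (1) of round $t$, the graph is the union of the biinfinite paths of $G$ with all weights at most $t$. Indeed, no edge of such a path can have been deleted. Conversely, all remaining edges have weight at most $t$, and each can be continued forever in both directions. So $t$ is output exactly when $t\in\MM(G)$. We keep a list of the edges of each weight, the in- and out-degrees of the vertices, and a queue of vertices to delete. Each deletion of an edge then costs $O(1)$, and the total is $O(W+m)$.
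\end{proof}

\section{Approximation of the spectra in $[0,R]$}\label{sec:approx}

Let $\Sp$ stand for either $\LL$ or $\MM$. If $R\in\Sp$, put $N_0=1$. Otherwise, since $\Sp$ is closed, we can fix an integer $N_0$ such that the distance from $R$ to $\Sp$ is at least $9/N_0$. The algorithm will return
\[
Z=\begin{cases}
\bigl(\Sp(G_N)\cap[0,R]\bigr)\cup\{\lfloor NR\rfloor/N\}&\text{if }R\in\Sp,\\
\Sp(G_N)\cap[0,R]&\text{if }R\notin\Sp.
\end{cases}
\]
The choice of case and the integer $N_0$ do not depend on $Q$, and are constants of the algorithm. The values $R=\sqrt{13}$, $2\sqrt5$ and $\sqrt{21}$ all fall in the first case, as they come from the periodic sequences $\overline{3}$, $\overline{4}$ and $\overline{1,3}$.

\begin{proposition}\label{prop:close}
For $N\geq N_0$, the set $Z$ is $(10/N)$-close to $\Sp\cap[0,R]$.
\end{proposition}

\begin{proof}
Changing each term of a sequence by less than $8/N$ changes its $\sup$ and its $\limsup$ by at most $8/N$. So Lemma~\ref{lem:paths} shows that $\Sp(G_N)$ and $\Sp_K$ are $(9/N)$-close. By Lemma~\ref{lem:digits}, the sets $\Sp_K$ and $\Sp$ agree on $[0,R)$.

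If $R\in\Sp$, add the point $R$ to both $\Sp(G_N)$ and $\Sp_K$, and apply the $1$-Lipschitz map $t\mapsto\min(t,R)$. We find that $(\Sp(G_N)\cap[0,R])\cup\{R\}$ is $(9/N)$-close to $\Sp\cap[0,R]$. Rounding $R$ costs less than $1/N$.

If $R\notin\Sp$, any point at distance less than $9/N$ from some $s\in\Sp_K$ lies on the same side of $R$ as $s$. So the two sets remain $(9/N)$-close after intersection with $[0,R]$.
\end{proof}

\section{The size of $X$ and the running time}\label{sec:size}

\begin{lemma}\label{lem:size}
We have $|X|\leq N+1$. If $K=2$, then $|X|^2=O(N^\theta)$, where $\theta=\log2/\log\varphi<3/2$.
\end{lemma}

\begin{proof}
The first bound holds because $X\subset\Gamma$. By Lemma~\ref{lem:round}, each set $f_b(\Gamma)$ with $b\in A^n$ lies in an open interval of length $8/N$, so it has at most $8$ points. For $K=2$ this gives $|X|^2\leq64\cdot2^{2n}=64\,(\varphi^{2n})^\theta$, and $\varphi^{2n}<\varphi^4N$ by the choice of $n$. Finally, $\theta<3/2$ because $\varphi^3=2+\sqrt5>4$.
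\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each of the two spectra take $N=\max(10Q,N_0)$. Compute $X$ by applying $n$ times the operation $Y\mapsto\bigcup_{a\in A}f_a(Y)$ to $\Gamma$. This takes time $O(N\log N)$. Next list the $K|X|^2$ edges of $G_N$. Their weights, multiplied by $N$, are integers between $1$ and $(K+2)N$. So Theorem~\ref{thm:graph} gives $\Sp(G_N)$, and hence $Z$, in total time
\begin{equation}\label{eq:time}
O\bigl((N+|X|^2)\log N\bigr).
\end{equation}
By Lemma~\ref{lem:size} this is $O(Q^2\log Q)$ in general and $O(Q^{3/2})$ when $R\leq\sqrt{13}$. By Proposition~\ref{prop:close}, the set $Z$ is $(1/Q)$-close to $\Sp\cap[0,R]$.
\end{proof}

\begin{remark}
Dimension theory was not needed above, but it yields a finer bound for the same algorithm. Let $E_K$ be the Cantor set of numbers $[0;a_1,a_2,\ldots]$ with all $a_i\leq K$. Its box dimension equals its Hausdorff dimension $\HDim(E_K)$ \cite[Chapter 4]{PT}, and $\HDim(E_K)\geq\HDim(E_2)>1/2$ \cite{JP}. By Lemma~\ref{lem:round}, every point of $X$ is within $4/N$ of $E_K$, so $|X|=O(N^{\HDim(E_K)+\epsilon})$ for every $\epsilon>0$. Hence~\eqref{eq:time} is $O(Q^{2\HDim(E_K)+\epsilon})$ for every $\epsilon>0$, to be compared with $O(Q^{3\HDim(E_K)})$ in~\cite{DMM}.
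\end{remark}

\end{document}
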